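# Thermal states with quartic interaction: triviality in four dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the thermal state of a real scalar field with interaction $\lambda\phi^4$ in four spacetime dimensions, defined non-perturbatively by a lattice cut-off. The bare parameters may depend on the cut-off in any way, provided that the vacuum theory is in the symmetric phase or is critical. We prove that every continuum limit of the thermal state is Gaussian. We also identify it: its two-point function is obtained from that of the vacuum by inserting the Bose–Einstein factors, so that no thermal mass survives. This extends the triviality theorem of Aizenman and Duminil-Copin to all positive temperatures. The proof compares the inverse temperatures $\beta$ and $2\beta$ through a random current representation on a double cover.

## 1 Introduction

In algebraic quantum field theory, thermal equilibrium is expressed by the KMS condition [HHW67]. For a free scalar field the equilibrium state is explicit. It is quasi-free, and its two-point function at imaginary time is the vacuum one summed over all translates by multiples of the inverse temperature $\beta$.

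For interacting fields in four dimensions, equilibrium states have been constructed as formal power series by Fredenhagen and Lindner [FL14]; see [KMR01] for the Euclidean theory. The simplest effect of a quartic potential is a thermal correction of order $\lambda\beta^{-2}$ to the squared mass [DHP17]. Drago [Dr19] showed that, for a quadratic potential, the series sums up to a free thermal state. He proposed this as a first step towards non-linear potentials and towards a non-perturbative theory. Convergence has since been established for the two-dimensional sine-Gordon model [BPR23]. It remains to understand what the four-dimensional thermal state with quartic interaction is beyond perturbation theory.

The standard non-perturbative definition is the continuum limit of the lattice theory. At zero temperature this limit is Gaussian. This was proved above four dimensions in [Ai82, Fr82], and in four dimensions at weak coupling in [GK85, BBS14]. Aizenman and Duminil-Copin [AD21] proved it in four dimensions at every coupling; see also [Pa23].

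The theorem of [AD21] concerns the lattice $\mathbb Z^4$ and does not determine the thermal state. Even a Gaussian thermal limit could have a temperature-dependent mass. To exclude this, one has to compare two different geometries with an error that vanishes in the limit. The closest such comparison known to us is due to Liu, Panis and Slade [LPS24], for the Ising model on a torus. They bound the two-point function by the sum over images and control the difference in dimension $d>4$. Their error term contains the bubble diagram and is not small in $d=4$.

In this paper we prove that the thermal state is asymptotically Gaussian and that the method of images is asymptotically exact, see Theorem 2. The estimates are uniform in the bare coupling and include the massless case. Hence the structure found in [Dr19] for a quadratic potential is the only one that the lattice $\phi^4$ theory can produce in its symmetric phase: a quasi-free state, with Bose–Einstein factors evaluated on a temperature-independent spectrum.

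The main new tool is Lemma 5. It bounds the effect of doubling $\beta$ by the probability that a random current cluster meets an independent cluster winding around the thermal circle. Lemma 7 shows that the winding clusters have the same order of density as in a free theory. Related "folded" currents were used for reflections in [ADTW19, DP24], and other comparisons between a ferromagnet and its covers appear in [Ru12, LPS24, Wa26].

From [AD21], and from the theory of random walks [La91], we take the idea that two clusters which meet once meet many times. We also take from [AD21] the choice of scales according to the bubble diagram. We implement these ideas by a second moment estimate, which replaces the mixing theorem of [AD21] at the price of a slower rate.

Section 2 introduces the model and collects the known results that we use. Section 3 states and proves the main theorem. Section 4 draws the consequences for continuum limits and for the thermal mass.

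## 2 Brief resumé of lattice thermal states

### 2.1 Free theory

A free mode of energy $\epsilon$ has a vacuum correlation proportional to $e^{-\epsilon|t|}$ at imaginary time $t$. Its correlation in the KMS state is obtained by summing over images: for $0\le t\le\beta$,
$$\sum_{k\in\mathbb Z}e^{-\epsilon|t+k\beta|}=b_+(\beta,\epsilon)e^{-\epsilon t}+b_-(\beta,\epsilon)e^{\epsilon t},\qquad b_\pm(\beta,\epsilon):=\frac{\mp1}{e^{\mp\beta\epsilon}-1}.\tag{1}$$
Thus, in Euclidean terms, a quasi-free thermal state is a Gaussian field on a cylinder whose covariance is the periodization of the vacuum covariance.

### 2.2 Interacting theory

We use units with $\beta=1$ and take the lattice spacing to be $1/N$. Points are written $x=(x^0,\mathbf x)$, $e_0$ is the unit time vector, $|x|$ is the sup-norm, and $\Lambda_r:=\{x\in\mathbb Z^4:|x|\le r\}$. After rescaling the field, the theory on a finite set of sites is the probability measure proportional to
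$$\exp\Big(\sum_{\{x,y\}:\,x\sim y}\phi_x\phi_y\Big)\prod_x\mathrm d\rho(\phi_x),\qquad \mathrm d\rho(\phi)=e^{-\lambda\phi^4-\kappa\phi^2}\mathrm d\phi,$$
where $\lambda>0$ and $\kappa\in\mathbb R$. We also allow the Ising measure $\rho=\delta_q+\delta_{-q}$ with $q>0$. On infinite sets, correlation functions are defined as increasing limits with free boundary conditions.

The *vacuum theory* lives on $\mathbb Z^4$. We set
$$G(x):=\langle\phi_0\phi_x\rangle_{\mathbb Z^4},\qquad\chi_r:=\sum_{x\in\Lambda_r}G(x),\qquad\chi:=\sum_{x\in\mathbb Z^4}G(x).$$
The *thermal theory* lives on $\mathbb X_N:=(\mathbb Z/N\mathbb Z)\times\mathbb Z^3$. It has the same $\rho$, so the counterterms do not depend on the temperature. Its two-point function is $G_N(x-y)$ and its connected four-point function is $U_N$.

**Definition 1:** The measure $\rho$ is *admissible* if $\kappa\ge\kappa_c(\lambda):=\inf\{\kappa:\chi<\infty\}$. In the Ising case it is admissible if $q\le q_c:=\sup\{q:\chi<\infty\}$.

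#### 2.2.1 Block models and the vacuum two-point function

In a *block model*, each site $x$ carries a block $\mathcal B_x$ of $M$ Ising spins, and $\phi_x=q\sum_{a\in\mathcal B_x}\sigma_a$. Two spins in the same block have coupling $J_0\geq0$. Two spins in neighbouring blocks have coupling $q^2$. The Ising model is the case $M=1$. In finite volume, the $\phi^4$ correlation functions are limits of those of block models [SG73]. We call lattice points *sites* and the positions of single Ising spins *vertices*.

We use the inequalities of Griffiths, Ginibre, Lebowitz, Simon–Lieb and FKG, for which we refer to [FFS92]. We also use the following facts. They hold for block models with $\chi<\infty$, with constants independent of the model [AD21, Section 5]:

- **(a)** $G(\|x\|_1e_0)\le G(x)\le G(|x|e_0)$, and $r\mapsto G(re_0)$ is non-increasing and convex for $r\geq1$.
- **(b)** $G(x)\le C(1+|x|)^{-2}$. This is the infrared bound.
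- **(c)** $\chi_r/r^2\le C\chi_s/s^2$ for $1\le s\le r$. This is the sliding-scale infrared bound [AD21, Theorem 5.6].

Put $z:=\chi_N/N^2$, so that $z\le C$. By (a), $G(x)\le C\chi_{|x|}|x|^{-4}$. Together with (c) this gives, for every $L\ge1$,
$$G(x)\le Cz|x|^{-2}\quad\text{for }|x|\ge N/2,\qquad\sum_{y\in\mathbb Z^4:\,|\mathbf y|\le2LN}G(y)\le CL^2\chi_N.\tag{2}$$

#### 2.2.2 Random currents

Let $H$ be a finite graph with couplings $J_e\ge0$, and let $g(a,b)=g_H(a,b):=\langle\sigma_a\sigma_b\rangle_H$. We write $H\setminus T$ for the graph with the vertices of $T$ deleted. Deleted spins are set to zero.

A *current* assigns $\mathbf n_e\in\mathbb N_0$ units to each edge and has weight $\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$. Its *sources* are the vertices of odd degree. Lists of sources are always read modulo 2. Let $Z_H$ be the total weight of the sourceless currents. Then $Z_H\langle\sigma_a\sigma_b\cdots\rangle_H$ is the total weight of the currents with sources $a,b,\dots$

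A *cluster* $D$ is a set $V(D)$ of vertices together with a current which connects it. A single vertex is allowed. Define
$$w(D):=2^{1-\#V(D)}\prod_e\frac{(2J_e)^{\mathbf n_e}}{\mathbf n_e!},\qquad\pi_H(D):=w(D)\frac{Z_{H\setminus D}^2}{Z_H^2}.$$
We extend $w$ multiplicatively to collections of disjoint clusters, and hence to arbitrary currents.

For any even subset of $V(D)$, there are exactly $2^{\sum_e\mathbf n_e-\#V(D)+1}$ selections of units of $D$ having that set of sources. This is the switching lemma [Ai82]. It shows that $w$ is the weight of the sum of two currents. In particular, $w/Z_H^2$ is a probability $\mathbb P_H$ on sourceless currents.

Let $\pi_{ab}$ be $\pi_H$ restricted to the clusters which contain $a,b$ and have sources $a,b$. It has total mass $g(a,b)$, and
$$\pi_{ab}(c\in D)=g(a,c)g(c,b).\tag{3}$$

We need a second identity of this kind, cf. [AD21, Appendix A]. Fix a set $Y$ of vertices. Consider the currents with sources $a,b,c,d$ in which $a$ is connected to $c$, and $Y$ is connected to $a$ or to $b$. Let $\mathcal W_Y(a,c;d,b)$ be their total weight $w/Z_H^2$. Conditioning on the collection $T$ of clusters which meet $Y$ gives
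$$\mathcal W_Y(a,c;d,b)=g(a,c)g(d,b)-\sum_T\pi_H(T)\,g_{H\setminus T}(a,c)\,g_{H\setminus T}(d,b),$$
where $T$ is sourceless and $\sum_T\pi_H(T)=1$. Likewise, $\pi_{ac}(D\cap Y\ne\emptyset)=g(a,c)-\sum_T\pi_H(T)g_{H\setminus T}(a,c)$. Since $g_{H\setminus T}\le g$, it follows that
$$\mathcal W_Y(a,c;d,b)\le g(d,b)\,\pi_{ac}(D\cap Y\ne\emptyset)+g(a,c)\,\pi_{db}(D\cap Y\ne\emptyset).\tag{4}$$
For $d=c$ and $Y=\{c'\}$ this reads
$$\pi_{ab}(c,c'\in D)\le g(a,c')g(c',c)g(c,b)+g(a,c)g(c,c')g(c',b).\tag{5}$$

Finally, the connected four-point function satisfies [Ai82], [AD21, Section 3]
$$|U(a,b,c,d)|\le2\,(\pi_{ab}\otimes\pi_{cd})(D\cap D'\ne\emptyset).\tag{6}$$

## 3 Main result

Define
$$\overline G_N(x):=\sum_{k\in\mathbb Z}G(x+kNe_0),\qquad\Sigma_N:=N^4\chi_N,\qquad V_K:=\{x\in\mathbb X_N:|\mathbf x|\le KN\}.$$
Up to constants, $\Sigma_N$ is the vacuum variance of the field summed over a box of physical size one. It fixes the field strength renormalization.

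**Theorem 2:** *There is $c>0$ with the following property. For every $K\ge1$ there are $C_K$ and $N_K$ such that, for every admissible $\rho$ and every $N\ge N_K$, one has $G_N\le\overline G_N$ and*
$$\frac1{\Sigma_N}\sum_{x,y\in V_K}\big[\overline G_N(x-y)-G_N(x-y)\big]\le\frac{C_K}{(\log\log N)^c},\tag{7}$$
$$\frac1{\Sigma_N^2}\sum_{x_1,\dots,x_4\in V_K}|U_N(x_1,\dots,x_4)|\le\frac{C_K}{(\log\log N)^c}.\tag{8}$$

Thus, as the cut-off is removed, the thermal state approaches the quasi-free thermal state built on the vacuum two-point function. Corollary 11 states this for continuum limits.

**Remark 3:** *(i)* The constants do not depend on $\rho$, so $\lambda$ and $\kappa$ may be arbitrary admissible functions of $N$. *(ii)* We make no claim about a vacuum with broken symmetry, nor about other regularizations. In particular, we do not sum the series of [FL14], which refers to a fixed renormalized coupling. *(iii)* Perturbation theory suggests that the optimal rate is $1/\log N$.

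### 3.1 Preliminary observations

#### 3.1.1 Doubling the thermal circle

Let $H$ be a finite ferromagnetic graph with signs $\eta_e=\pm1$ on its edges. An edge with $\eta_e=-1$ is called *crossed*. The double cover $\widetilde H$ has vertices $(a,\pm)$. Each edge $e=ab$ lifts to the two edges $(a,\pm)(b,\pm\eta_e)$, both with coupling $J_e$.

We write $\tilde a$ for a lift of $a$ and $\tilde a'$ for the other lift. Let $\tilde g$ and $\widetilde Z_H$ be the two-point function and the partition function of $\widetilde H$, and put
$$\hat g(a,b):=\tilde g(\tilde a,\tilde b)+\tilde g(\tilde a,\tilde b').$$

**Lemma 4:** *For all lifts $\tilde a,\tilde b$ one has $|g(a,b)-\tilde g(\tilde a,\tilde b)|\le\tilde g(\tilde a,\tilde b')$.*

*Proof.* Put $s_a=(\sigma_{a+}+\sigma_{a-})/2$ and $t_a=(\sigma_{a+}-\sigma_{a-})/2$. The exponent in the Gibbs weight of $\widetilde H$ is $\sum_{ab}2J_{ab}(s_as_b+\eta_{ab}t_at_b)$. Given $A:=\{a:s_a\ne0\}$, the variables $s$ and $t$ form independent Ising models. The first lives on $A$ and has couplings $2J$. The second lives on $A^c$ and has couplings $2\eta J$. Call their partition functions $\mathcal Z(A)$ and $\mathcal Z^\eta(A^c)$.

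Let $\mathbb E_0$ be the expectation for the law proportional to $\mathcal Z(A)\mathcal Z(A^c)$, which describes two independent copies of $H$. By Griffiths' inequality $\log\mathcal Z$ is supermodular, so this law satisfies the FKG inequality.

On $\widetilde H$, the law of $A$ is tilted by $\zeta(A):=\mathcal Z^\eta(A^c)/\mathcal Z(A^c)$. Ginibre's inequality $|\langle t_at_b\rangle^\eta|\le\langle t_at_b\rangle$ shows that this ratio decreases in every coupling. Hence $\zeta$ increases with $A$.

The function $F_0(A):=\langle s_as_b\rangle_A$ is increasing, and $\mathbb E_0F_0=g(a,b)/2$. By FKG,
$$2\langle s_as_b\rangle_{\widetilde H}=2\frac{\mathbb E_0[F_0(A)\zeta]}{\mathbb E_0\zeta}\ge g(a,b),\qquad2|\langle t_at_b\rangle_{\widetilde H}|\le2\frac{\mathbb E_0[F_0(A^c)\zeta]}{\mathbb E_0\zeta}\le g(a,b).$$
The two left-hand sides equal $\hat g(a,b)$ and $|\tilde g(\tilde a,\tilde b)-\tilde g(\tilde a,\tilde b')|$. ∎

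We now project the currents of $\widetilde H$ onto $H$. To lift a cluster $D$, one chooses a lift for each of its units. Changing the choice for a unit on $ab$ changes the parity of the degree at both lifts of $a$ and at both lifts of $b$. Moreover, a unit has an odd number of endpoints on the sheet $+$ exactly when its edge is crossed.

Prescribe a set of sources above $D$ which projects, modulo 2, onto the sources of $D$. Since $D$ is connected, a lift with these sources exists if and only if
$$\#\{\text{units of }D\text{ on crossed edges}\}\equiv\#\{\text{prescribed sources on the sheet }+\}\pmod2.\tag{9}$$
In that case the counting of Section 2.2.2 shows that the lifts have total weight $w(D)$.

Call a sourceless cluster *odd* or *even* according to the left-hand side of (9). Then $\widetilde Z_H$ is the total weight $w$ of the sourceless currents whose clusters are all even. Set
$$\nu_H(D):=w(D)\frac{\widetilde Z_{H\setminus D}}{\widetilde Z_H},\qquad\Xi(H):=\frac{Z_H^2}{\widetilde Z_H},\qquad\text{so that}\quad\frac{\pi_H(D)}{\nu_H(D)}=\frac{\Xi(H\setminus D)}{\Xi(H)}.\tag{10}$$
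Define $\nu_{ab}$ in the same way as $\pi_{ab}$. By (9) it has total mass $\hat g(a,b)$. If $T$ is disjoint from $D$, Griffiths' inequality gives
$$\pi_H(D)\le\pi_{H\setminus T}(D),\qquad\nu_H(D)\le\nu_{H\setminus T}(D).\tag{11}$$
Let $O$ denote the collection of all odd clusters under $\mathbb P_H$.

**Lemma 5:** *For all vertices $a,b$,*
$$0\le\hat g(a,b)-g(a,b)\le(\nu_{ab}\otimes\mathbb P_H)(D\cap O\ne\emptyset).$$

*Proof.* The first inequality follows from Lemma 4. Let $E$ range over the collections of disjoint odd clusters, including the empty collection. Separating the odd clusters from the even ones gives
$$\Xi(H)=\sum_E\nu_H(E),\qquad\mathbb P_H(O=E)=\frac{\nu_H(E)}{\Xi(H)}.$$
Applying the first identity to $H\setminus D$ and using (11),
$$\Xi(H\setminus D)=\sum_{E\cap D=\emptyset}\nu_{H\setminus D}(E)\ge\Xi(H)\,\mathbb P_H(O\cap D=\emptyset).$$
By (10), $\pi_H(D)\ge\nu_H(D)\,\mathbb P_H(O\cap D=\emptyset)$. Summing over $D$ proves the claim. ∎

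#### 3.1.2 Visits to a site

For the rest of Section 3.1 we consider a block model with $\chi<\infty$ and a large $N$. We fix
$$n:=\lfloor(\log\log N)^{1/3}\rfloor,\qquad\text{an integer }1\le L\le n,\qquad\ell:=LN,\qquad P=2^jN\quad(j\ge0).$$
The symbol $\lesssim$ denotes an inequality up to a factor $CL^C$, where $C$ is universal.

A *tube* of period $P$ and radius $\ell'$ is the block graph over $\{x\in\mathbb X_P:|\mathbf x|\le\ell'\}$. The tube of radius $\ell$ is denoted by $H_P$, and $|H_P|$ is its number of sites. We declare the edges between the times $P-1$ and $0$ to be crossed. Then $\widetilde{H_P}=H_{2P}$.

Let $H$ be any induced subgraph of a tube. Summing over $a\in\mathcal B_x$ and $b\in\mathcal B_y$ with a factor $q^2$ turns $g,\hat g,\pi_{ab},\nu_{ab}$ into $G_H(x,y),\widehat G_H(x,y),\pi_{xy},\nu_{xy}$. For neighbouring sites $u\sim v$ with adjacent lifts $\tilde u,\tilde v$, put
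$$W_H(u,v):=\langle\phi_{\tilde u}\phi_{\tilde v'}\rangle_{\widetilde H}.$$
For a site $u$, we write $u\in D$ if $D$ meets $\mathcal B_u$. The number of such sites is $|D|$.

Let $H^\infty$ be the preimage of $H$ in the block graph over $\mathbb Z^4$. Iterating $g\le\hat g$ along the successive double covers gives
$$G_H(x,y)\le\widehat G_H(x,y)\le\sum_kG_{H^\infty}(x,y+kPe_0),\qquad W_H(u,v)\le\sum_{k\text{ odd}}G_{H^\infty}(u,v+kPe_0).\tag{12}$$
To justify the limit, use the random-cluster representation. The cross-section is finite, so each layer of time-like edges is closed with a conditional probability bounded from below. Hence the two-point functions of the covers decay exponentially in time, uniformly in the cover, and they converge to $G_{H^\infty}$.

Let $\Gamma(x):=(1+|x|)^{-2}$, with distances measured in $\mathbb X_P$. From (12), (b) and (2),
$$\widehat G_H(x,y)\le C\big(\Gamma(x-y)+P^{-2}\big),\qquad W_H(u,v)\le CzP^{-2}.\tag{13}$$
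For $H\subseteq H_P$ we also obtain $\widehat G_H(x,y)\lesssim\Gamma(x-y)$ and $\sum_y\widehat G_H(x,y)\lesssim\chi_N$.

**Lemma 6:** *For every site $u$,*
$$\begin{aligned}\nu_{xy}(u\in D)\le{}&\delta_{xu}\delta_{yu}\widehat G_H(u,u)\\&+\sum_{v\sim u}\Big[\widehat G_H(x,u)\widehat G_H(v,y)+\widehat G_H(x,v)\widehat G_H(u,y)+2\widehat G_H(x,y)W_H(u,v)\Big].\end{aligned}\tag{14}$$
*The same bound holds for $\pi_{xy}$, with $\widehat G_H$ replaced by $G_H$ and $W_H$ by $0$. Moreover, if $E$ ranges over single sourceless clusters and $f\ge0$ depends only on the vertex set, then*
$$\sum_{E\ni u,\ E\text{ odd}}\nu_H(E)\le2\sum_{v\sim u}W_H(u,v),\qquad\sum_{E\ni u,\ |E|\ge2}\pi_H(E)f(E)\le2\sum_{v\sim u}\int f\,\mathrm d\pi_{uv}.\tag{15}$$

*Proof.* Clusters contained in $\mathcal B_u$ account for the first term in (14). Any other cluster meeting $\mathcal B_u$ has a unit on an edge $e=cd$ with $c\in\mathcal B_u$, $d\in\mathcal B_v$ and $v\sim u$.

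Let $D$ have sources $a,b$, and remove one unit from $e$. If the resulting current $D^-$ is connected, then $\mathbf n_ew(D)=2J_ew(D^-)$. Otherwise $\mathbf n_ew(D)=J_ew(D^-)$. In the second case each of the two components contains exactly one of $c,d$ and, by parity, exactly one of $a,b$.

Fix $\tilde a$, and let $\tilde d$ denote the lift of $d$ adjacent to $\tilde c$. We count the choices of $(\tilde b,\tilde c)$ for which $D^-$ lifts with sources $\tilde a,\tilde b,\tilde c,\tilde d'$. By (9) there are two in the connected case and one in the disconnected case. Therefore
$$\begin{aligned}\nu_{ab}(\mathbf n_e>0)&\le J_e\sum_{\tilde b,\tilde c}\langle\sigma_{\tilde a}\sigma_{\tilde b}\sigma_{\tilde c}\sigma_{\tilde d'}\rangle_{\widetilde H}\\&\le J_e\big[\hat g(a,c)\hat g(d,b)+\hat g(a,d)\hat g(c,b)+2\hat g(a,b)\tilde g(\tilde c,\tilde d')\big],\end{aligned}$$
where the last step is Lebowitz' inequality. Since $J_e=q^2$, summation over the blocks gives (14). The version for $\pi$ is the same argument with no crossed edges.

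A sourceless cluster $E$ stays connected when a unit is removed from $e$, and it acquires the sources $c,d$. If $E$ is odd, then $E^-$ lifts with sources $\tilde c,\tilde d'$. These two facts give (15). ∎

The first bound in (15) controls the odd clusters under $\nu_H$, whereas Lemma 5 requires a bound under $\mathbb P_H$. The next lemma provides it.

**Lemma 7:** *For every induced subgraph $H\subseteq H_P$, every site $u$ and every $s>0$,*
$$\mathbb P_H(u\in O)\lesssim\sum_{v\sim u}W_H(u,v)+P^{-4}\Big(s\sum_yG_H(u,y)+\frac{N^2}s\Big).$$

*Proof.* We have $\mathbb P_H(u\in O)\le\sum\pi_H(E)$, where the sum runs over odd clusters $E\ni u$. We split it according to $|E|$.

*Clusters with $|E|\le P^2$.* Switch off continuously the at most $8|E|$ lattice bonds incident to the sites of $E$. Do this both in $H$ and in $H\setminus E$. At the end the two graphs have the same value of $\Xi$, because an isolated block contributes the factor $1$. For an edge $cd$, Lemma 4 gives
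$$|\partial\log\Xi/\partial J_{cd}|=2|g(c,d)-\tilde g(\tilde c,\tilde d)|\le2\tilde g(\tilde c,\tilde d').$$
By (13) and Griffiths' inequality, each lattice bond therefore changes $\log\Xi$ by at most $CP^{-2}$. Thus (10) yields $\pi_H(E)\le C\nu_H(E)$. The first bound in (15) now gives the first term of the claim.

*Clusters with $|E|>P^2$.* By the second bound in (15), these contribute at most
$$2P^{-4}\sum_{v\sim u}\sum_{p,p'}\pi_{uv}(p,p'\in D).$$
Here $D$ is not contained in one block, so it has a unit on a lattice bond at $p$. Remove this unit as in Lemma 6 and apply (4) with $Y=\mathcal B_{p'}$. We find
$$\pi_{uv}(p,p'\in D)\le2\sum_{(p_1,p_2)}\big[G_H(p_2,v)\,\pi_{up_1}(p'\in D)+G_H(u,p_1)\,\pi_{p_2v}(p'\in D)\big],$$
where $(p_1,p_2)$ runs over both orientations of the bonds at $p$.

Insert (14) for $\pi$. In each term, keep the factor $G_H(u,\cdot)$ and bound the other two factors by $\Gamma$. This gives
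$$\sum_{p,p'}\pi_{uv}(p,p'\in D)\lesssim\sum_yG_H(u,y)\Gamma_2(y),\qquad\Gamma_2(y):=\sum_{p\in H_P}\Gamma(y-p)\Gamma(p-u).$$
Summation over the tube shows that, uniformly in $P$,
$$\Gamma_2(y)\le C\Big(1+\log_+\frac{\ell}{1+|y-u|}\Big),\qquad\sum_{y\in H_P}\Gamma(y-u)\Gamma_2(y)^2\le C\ell^2.$$
The inequality $\Gamma_2\le s+\Gamma_2^2/s$ concludes the proof. ∎

#### 3.1.3 Intersections

If $z$ is small, the preceding bounds are enough. Otherwise they give an error of order one, which we have to improve. In this subsection we assume $z\ge1/n$ and set $R:=\lfloor N^{1/10}\rfloor$.

On $\mathbb Z^4$ define
$$\psi(y):=N^{-2}\mathbf 1_{\{|\mathbf y|\le2\ell\}}+P^2\sum_{k\ne0}\sum_{v\sim0}\delta_{y,\,v+kPe_0},\qquad h:=G*\psi.$$
Then $z\le h(0)\lesssim1$. We claim that $|h(y)-h(0)|\le CL|y|/N$ for $|y|\le R$.

For the first part of $\psi$, the difference involves a spatial shell of at most $C|y|\ell^2$ points. At each of these points, the sum of $G$ over time is at most $C/\ell$. For the second part, (a) places both $G(v+kPe_0-y)$ and $G(v+kPe_0)$ between the two values $G((|k|P\pm5|y|)e_0)$ when $y\neq0$. By convexity and (b), these values differ by at most $C|y|(|k|P)^{-3}$. The claim follows, and hence
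$$|h(y)/h(0)-1|\le1/n\qquad\text{for }|y|\le R.\tag{16}$$

On the block graph over $\Lambda_r$, normalize $\sum_y\psi(y)\pi_{0y}$ to a probability $Q_r$. Let $Q$ be a subsequential limit, as $r\to\infty$, of the law of the set of vertices of $D$ above $\Lambda_R$. For $S\subseteq\Lambda_R\setminus\{0\}$, put
$$\alpha(S):=Q(D\text{ contains no site of }S).$$

**Lemma 8:** *There are disjoint sets $\mathcal U_1,\dots,\mathcal U_n\subseteq\Lambda_R\setminus\{0\}$ such that, for each $i$,*
$$(Q\otimes Q)(D\text{ and }D'\text{ have no common site in }\mathcal U_i)\le C/n.$$

*Proof.* Let $B(r):=\sum_{y\in\Lambda_r}G(y)^2$. For $1\le r\le N$, (b) and (c) give $czr^2\le\chi_r\le Cr^2$. Take $\delta=c'\sqrt z$ with $c'$ small. For $1/\delta\le r\le N$ we get $\chi_r-\chi_{\delta r}\ge czr^2/2$. By Cauchy–Schwarz, $B(r)-B(\delta r)\ge c''z^2$. Summing over scales and using $z\ge1/n$, we obtain for large $N$
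$$B(R)\ge\sqrt{\log N}\ge n^{2n^2}.$$

Set $r_0:=1$. For $1\le j\le n^2$, let $r_j\le R$ be the least integer with $B(r_j)\ge n^{2j}$, and put
$$A_j:=\{y:2r_{j-1}<|y|\le r_j\},\qquad\Delta_j:=\sum_{y\in A_j}G(y)^2.$$
By (b), $B(2r)-B(r)\le C$. Hence $\Delta_j\ge n^2/2$ and $B(2r_j)\le(1+Cn^{-2})\Delta_j$.

Let $\tau_y:=q^2M\,\#(V(D)\cap\mathcal B_y)$. By the permutation symmetry of each block, $q^2M\sum_{c\in\mathcal B_y}g(a,c)=\langle\phi_x\phi_y\rangle$ for every $a\in\mathcal B_x$. Therefore (3), (5) and (16) give
$$Q[\tau_y]\ge(1-\tfrac1n)G(y),\qquad Q[\tau_y\tau_{y'}]\le(1+\tfrac1n)\,G(y-y')\big(G(y)+G(y')\big).$$

Under $Q\otimes Q$, consider $\mathcal N_j:=\Delta_j^{-1}\sum_{y\in A_j}\tau_y\tau'_y$. Then $\mathbb E\mathcal N_j\ge1-2/n$ and $\mathbb E\mathcal N_j^2\le CB(2r_j)/\Delta_j\le C$. For $i<j$ we have
$$\sum_{y\in A_i,\,y'\in A_j}G(y-y')^2G(y)^2\le\Delta_iB(2r_j),\qquad\sum_{y\in A_i,\,y'\in A_j}G(y-y')^2G(y')^2\le C\Delta_j.$$
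The second bound uses (b) and $|y-y'|>r_i$. Minkowski's inequality now yields
$$\mathbb E\mathcal N_i\mathcal N_j\le(1+\tfrac1n)^2\Big(\sqrt{B(2r_j)/\Delta_j}+\sqrt{C/\Delta_i}\Big)^2\le1+C/n.$$

Divide the $n^2$ annuli into $n$ groups of $n$, and let $\mathcal U_i$ be the union of the $i$-th group. The average $\mathcal N$ of the $\mathcal N_j$ over one group satisfies $\mathbb E\mathcal N\ge1-2/n$ and $\mathbb E\mathcal N^2\le1+C/n$. Hence $\mathcal N=0$ has probability at most $1-(\mathbb E\mathcal N)^2/\mathbb E\mathcal N^2\le C/n$. ∎

We now transfer $\alpha$ to the cylinder. Let $H$ be a tube of period $P$ and of any radius. Call a site $u$ *interior* if $u+\Lambda_{R^4}$ lies in $H$. For $S\subseteq\Lambda_R\setminus\{0\}$, let $T$ be the collection of the clusters of a sourceless current which meet the blocks over $u+S$. Both $\pi_H$, and $\nu_H$ restricted to collections of even clusters, are probability laws for $T$. Define
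$$F(T):=\frac1{h(0)}\sum_y\psi(y)\,G_{\mathbb Z^4\setminus T^\infty}(u,u+y)\in[0,1],$$
where $T^\infty$ is the periodic lift of $T$.

**Lemma 9:** *If $u$ is interior, then $\mathbb EF(T)\le\alpha(S)+C/R$ under both laws.*

*Proof.* Let $\Lambda$ be the block graph over $u+\Lambda_{R^4}$. Call $T$ *local* if it lies in $\Lambda$.

If $T$ is not local, one of its clusters contains a site at distance $R$ from $u$ and a site at distance $R^4$. By (15), (14) and (13), this has $\pi_H$-probability at most
$$CR^3\cdot R^{12}\cdot R^{-16}=C/R.$$
The same estimate holds on $\widetilde H$ and on large boxes $u+\Lambda_r\subset\mathbb Z^4$. A local $T$ has two disjoint lifts $\widetilde T$ and $\widetilde T'$, and Griffiths' inequality gives
$$\nu_H(T)=w(T)\frac{Z_{\widetilde H\setminus(\widetilde T\cup\widetilde T')}}{Z_{\widetilde H}}\ge\pi_{\widetilde H}(\widetilde T).$$
Thus $T$ is local with probability at least $1-C/R$ under $\nu_H$ as well.

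By (11), on local $T$ the three laws $\pi_H$, $\nu_H$ and $\pi_{u+\Lambda_r}$ are bounded by the probability $\pi_\Lambda=\nu_\Lambda$. Each of them is therefore within total variation distance $C/R$ of $\pi_\Lambda$.

For local $T$, the value $F(T)$ can only increase if we delete a single copy of $T$ instead of $T^\infty$. The resulting quantity is the limit, as $r\to\infty$, of its analogue on $u+\Lambda_r$. The expectation of that analogue under $\pi_{u+\Lambda_r}$ is exactly $Q_r(D\text{ contains no site of }S)$. Since there are only finitely many local vertex sets, we may let $r\to\infty$ along the subsequence defining $Q$. ∎

**Lemma 10:** *Let $\mu_1,\mu_2$ be finite measures on sets $X$ of sites of a tube, and let $\mathcal G$ be a set of sites. Assume that, for all $u\in\mathcal G$ and $S\subseteq\Lambda_R\setminus\{0\}$, one has $\mu_i(u\in X)\le m_i$ and*
$$\begin{aligned}\mu_1\big(u\in X,\ X\cap(u+S)=\emptyset\big)&\le m_1\big(\alpha(S)+n^{-1/2}\big),\\ \mu_2\big(u\in X,\ X\cap(u+S)=\emptyset\big)&\le m_2\big(n^{1/2}\alpha(S)+n^{-1/2}\big).\end{aligned}$$
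*Then*
$$(\mu_1\otimes\mu_2)(X_1\cap X_2\ne\emptyset)\le C|\mathcal G|\,m_1m_2\,n^{-1/2}+\sum_{u\notin\mathcal G}\mu_1(u\in X)\,\mu_2(u\in X).$$

*Proof.* Let $I:=X_1\cap X_2$. The event $I\not\subseteq\mathcal G$ is bounded by the last sum.

Let $e(u)$ be the number of indices $i$ with $I\cap(u+\mathcal U_i)=\emptyset$. Since $|I|+e(u)\ge n$ for every $u$,
$$\mathbf 1_{\{\emptyset\ne I\subseteq\mathcal G\}}\le\frac1n\sum_{u\in I\cap\mathcal G}\big(1+e(u)\big).$$
Fix $u\in\mathcal G$ and $i$. Apply the hypothesis on $\mu_1$ with $S=(X_2-u)\cap\mathcal U_i$. Write $\alpha(S)$ as an integral over $D$ with respect to $Q$, and exchange the integrations. Then apply the hypothesis on $\mu_2$, with $S$ the set of sites of $D$ in $\mathcal U_i$. By Lemma 8,
$$(\mu_1\otimes\mu_2)\big(u\in I,\ I\cap(u+\mathcal U_i)=\emptyset\big)\le m_1m_2\big(n^{1/2}\cdot C/n+2n^{-1/2}\big).$$
Summing over $u$ and $i$ proves the claim. ∎

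### 3.2 Proof of Theorem 2

We first treat block models with $\chi<\infty$. We take $2K\le L\le n$ and fix $L$ in Step 4.

**Step 1: from period $P$ to period $2P$.** Set $\Theta_P:=P^{-1}\sum_{x,y\in H_P}G_{H_P}(x,y)$. On $H=H_P$, let $\mu_1:=\sum_{x,y}\nu_{xy}$ and let $\mu_2$ be the law of $O$. We regard both as measures on sets of sites. Since $\Theta_{2P}=P^{-1}\sum_{x,y}\widehat G_{H_P}(x,y)$, Lemma 5 gives
$$0\le\Theta_{2P}-\Theta_P\le P^{-1}(\mu_1\otimes\mu_2)(D\cap O\ne\emptyset).$$

By (13) and (14), $\mu_1(u\in D)\lesssim\chi_N(1+\chi_N)$. Here the last term of (14) contributes $\lesssim PN^3\chi_N\cdot zP^{-2}\le\chi_N^2$. Lemma 7 with $s=1$ gives $\mu_2(u\in O)\lesssim P^{-2}$. A union bound over $u$ yields
$$\Theta_{2P}-\Theta_P\lesssim N^5\chi_NP^{-2}\,(z+N^{-2}).\tag{17}$$

Now suppose that $z\ge1/n$, and let $u$ be interior. We condition on the clusters $T$ which meet $u+S$:
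$$\mu_1\big(u\in D,\ D\cap(u+S)=\emptyset\big)=\sum_{T\text{ even}}\nu_H(T)\,\mu_1^{H\setminus T}(u\in D),$$
$$\mathbb P_H\big(u\in O,\ O\cap(u+S)=\emptyset\big)\le\sum_T\pi_H(T)\,\mathbb P_{H\setminus T}(u\in O).$$
Here $\mu_1^{H\setminus T}$ is $\mu_1$ constructed on $H\setminus T$. By (12) and the choice of $\psi$,
$$\sum_y\widehat G_{H\setminus T}(u,y)\lesssim N^2F(T),\qquad W_{H\setminus T}(u,v)\lesssim P^{-2}F(T).$$
Every term in (14) has a factor attached to $u$. Hence (14) and Lemma 7, with $s=n^{1/2}$, give
$$\mu_1^{H\setminus T}(u\in D)\lesssim N^4F(T),\qquad\mathbb P_{H\setminus T}(u\in O)\lesssim P^{-2}\big(n^{1/2}F(T)+n^{-1/2}\big).$$
By Lemma 9, the hypotheses of Lemma 10 hold at the interior sites, with $m_1\lesssim N^4$ and $m_2\lesssim P^{-2}$. The other sites form a fraction at most $CR^4/\ell\le n^{-1/2}$ of the tube. Therefore
$$\Theta_{2P}-\Theta_P\lesssim N^7P^{-2}n^{-1/2}=N^5\chi_NP^{-2}\,n^{-1/2}z^{-1}.\tag{18}$$

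Use (17) if $z\le n^{-1/8}$ and (18) otherwise, and sum over $P=N,2N,4N,\dots$ This gives $N(\lim_P\Theta_P-\Theta_N)\lesssim\Sigma_Nn^{-1/8}$.

Let $\mathcal V_0:=\mathbb Z\times[-\ell,\ell]^3$. Every finite part of $\mathcal V_0$ embeds in $H_P$ for large $P$. By Griffiths' inequality we conclude that
$$\sum_{x,y\in H_N}\Big[\sum_kG_{\mathcal V_0}(x,y+kNe_0)-G_{H_N}(x,y)\Big]\lesssim\Sigma_Nn^{-1/8}.\tag{19}$$
Every bracket in this sum is non-negative by (12).

**Step 2: removal of the walls.** Let $\mathcal V$ be the product of $\mathbb Z$ with a spatial box. Let $\theta$ be the reflection in the plane $\Pi$ of sites adjacent to one face, and put $\mathcal V':=\mathcal V\cup\Pi\cup\theta\mathcal V$, with $\Pi$ restricted to that face. Conditioned on the spins in $\Pi$, the two halves of $\mathcal V'$ are independent copies of the model on $\mathcal V$ in an external field.

For a ferromagnet, the covariance of two spins in an arbitrary real external field is at most their zero-field correlation [DSS23, Corollary 1.3]. We apply this in finite volume and pass to the limit. For $x,y\in\mathcal V$ we find
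$$G_{\mathcal V'}(x,y)-G_{\mathcal V'}(x,\theta y)\le G_{\mathcal V}(x,y),\qquad\text{hence}\qquad G_{\mathcal V'}(x,y)-G_{\mathcal V}(x,y)\le G(x-\theta y).$$

Starting from $\mathcal V_0$, enlarge the box in this way across its six faces in cyclic order. The boxes exhaust $\mathbb Z^4$. In the round $r=0,1,\dots$ the reflection planes are at distance at least $2^r\ell$ from the origin. For $|\mathbf x|\le KN$, (2) gives
$$\sum_{y\in\mathbb Z^4:\,|\mathbf y|\le KN}\big[G(x-y)-G_{\mathcal V_0}(x,y)\big]\le C\sum_{r\ge0}\frac{(KN)^3z}{2^r\ell}\le\frac{CK^3\chi_N}L.$$
Together with (19),
$$\sum_{x,y\in V_K}\big[\overline G_N(x-y)-G_{H_N}(x,y)\big]\le C\Sigma_N\big(K^6L^{-1}+L^Cn^{-1/8}\big).\tag{20}$$

**Step 3: the four-point function.** Let $H$ be a tube of period $P=N$ and of arbitrary radius at least $2\ell$. Put $\mu:=\sum_{x,y\in V_K}\pi_{xy}$. By (6),
$$\sum_{V_K^4}|U_H|\le2\,(\mu\otimes\mu)(D\cap D'\ne\emptyset).$$
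With $f_T(u):=\sum_{y\in V_K}G_{H\setminus T}(u,y)$, the bound (14) gives
$$\mu^{H\setminus T}(u\in D)\le f_T(u)\Big(\mathbf 1_{V_K}(u)+2\sum_{v\sim u}f_\emptyset(v)\Big).$$

Let $\mathcal G:=\{u:|\mathbf u|\le\ell\}$. For $|\mathbf u|\ge\ell$, (12) and (2) give $f_\emptyset(u)\le C(KN)^3z/|\mathbf u|$. Since $\Sigma_N=N^6z$ and $z\le C$,
$$\sum_{u\notin\mathcal G}\mu(u\in D)^2\le CK^{12}N^{13}z^4/\ell\le CK^{12}\Sigma_N^2/L.$$

For $u\in\mathcal G$ we have $\mu(u\in D)\lesssim\chi_N(1+\chi_N)$. In a union bound, these sites contribute $\lesssim\Sigma_N^2(z+N^{-2})^2$.

If $z\ge1/n$, we also have $f_T(u)\lesssim N^2F(T)$ on $\mathcal G$. Lemmas 9 and 10 then apply with $\mu_1=\mu_2=\mu$ and $m_1,m_2\lesssim N^4$. They replace the contribution of $\mathcal G$ by a quantity $\lesssim N^{12}n^{-1/2}=\Sigma_N^2n^{-1/2}z^{-2}$.

Distinguishing again whether $z\le n^{-1/8}$ or not, we obtain, uniformly in the radius of $H$,
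$$\sum_{V_K^4}|U_H|\le C\Sigma_N^2\big(K^{12}L^{-1}+L^Cn^{-1/4}\big).\tag{21}$$

**Step 4: conclusion.** Choose $L=\lfloor n^{c_1}\rfloor$ with $c_1>0$ small. The brackets in (20) and (21) are then at most $C_K(\log\log N)^{-c}$. By Griffiths' inequality and (12), $G_{H_N}\le G_N\le\overline G_N$. Hence (20) implies (7). Letting the radius of $H$ tend to infinity in (21) gives (8).

Next, let $\rho$ be a $\phi^4$ measure with $\chi<\infty$. There is a box $\Lambda$ with
$$\sum_{u\in\Lambda,\,v\notin\Lambda,\,u\sim v}G_\Lambda(0,u)<\tfrac12.$$
This finite-volume condition also holds for all sufficiently good block approximations of $\rho$. By the Simon–Lieb inequality these have $\chi<\infty$. Using also (b), their two-point functions decay exponentially with uniform constants. The same inequality shows that their infinite-volume limits are attained uniformly.

Consequently $\overline G_N$ and $\chi_N$ converge to the corresponding quantities for $\rho$. All other quantities in (20), in (21) and in the bound $G_H\le\overline G_N$ refer to finite volumes. These three inequalities therefore hold for $\rho$, and the theorem follows as above.

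Finally, as $\kappa\downarrow\kappa_c$ or $q\uparrow q_c$, all correlation functions increase to the critical ones, because increasing limits commute. The theorem thus holds for every admissible $\rho$. ∎

## 4 Continuum limits and the thermal mass

Let $\rho_N$ be any sequence of admissible measures. For a continuous function $f$ with compact support in $(\mathbb R/\mathbb Z)\times\mathbb R^3$, define the renormalized thermal field
$$\Phi_N(f):=\Sigma_N^{-1/2}\sum_{x\in\mathbb X_N}f(x/N)\,\phi_x.$$
The renormalized vacuum two-point function is the measure
$$\gamma_N:=\chi_N^{-1}\sum_{x\in\mathbb Z^4}G(x)\,\delta_{x/N}.$$
The bounds (c) and (2) extend to admissible measures by the limits in Step 4. Thus the $\gamma_N$ are locally bounded, and they give mass one to $[-1,1]^4$. Every subsequence therefore has a further subsequence with a non-zero vague limit.

**Corollary 11:** *Suppose that $\gamma_N\to\gamma$ vaguely along a subsequence. Along the same subsequence, $\Phi_N$ converges, in moments and in finite-dimensional distributions, to the centred Gaussian field with covariance*
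$$\langle\Phi(f)\Phi(f')\rangle=\int_{(\mathbb R/\mathbb Z)\times\mathbb R^3}\mathrm dx\int_{\mathbb R^4}\gamma(\mathrm dy)\,f(x)f'(x+y).$$
*In particular, if $\gamma$ is a multiple of the Green function of $-\Delta+m^2$ with $m\ge0$, then the limit is the free thermal field with the same mass and normalization.*

*Proof.* By (7), we may replace $G_N$ by $\overline G_N$ in the covariance. By (2), $\gamma_N\{|y^0|>A,\ |\mathbf y|\le K\}\le CK^3/A$ for $A\ge1$. Hence the sum over images passes to the limit.

Odd cumulants vanish by symmetry. For $f\ge0$, the Lee–Yang theorem implies that the cumulants of $\Phi_N(f)$ obey $|u_{2k}|\le C_k|u_4|^{k/2}$ for $k\ge2$ [Ne75]. They tend to zero by (8). By polarization, all joint cumulants of order at least three tend to zero for non-negative test functions. By multilinearity, the same holds for all test functions. ∎

**Remark 12:** Reflection positivity gives $G(t,\mathbf x)=\int e^{-\epsilon|t|+i\mathbf p\cdot\mathbf x}\,\mathrm d\varrho(\epsilon,\mathbf p)$, where $\varrho\ge0$ is the spectral measure of the vacuum. By (1), for $0\le t\le N$,
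$$\overline G_N(t,\mathbf x)=\int\big[b_+(N,\epsilon)e^{-\epsilon t}+b_-(N,\epsilon)e^{\epsilon t}\big]e^{i\mathbf p\cdot\mathbf x}\,\mathrm d\varrho(\epsilon,\mathbf p).$$
This is the imaginary-time form of the two-point function obtained in [Dr19], with the mass shell replaced by $\varrho$. As in [AD21], we do not prove that the vacuum limit has a single mass. Whatever its spectrum is, the temperature does not change it.

The last statement can be made explicit when the vacuum is massive. Let $\xi^{-1}:=-\lim_{r\to\infty}r^{-1}\log G(re_0)$, so that $N/\xi$ is the physical mass in units of the temperature. The inverse susceptibility is the inverse propagator at zero momentum. A thermal mass would therefore change it by a non-trivial factor.

**Corollary 13:** *If $\xi\le KN$ along the sequence $\rho_N$, for some fixed $K$, then*
$$\lim_{N\to\infty}\frac1\chi\sum_{x\in\mathbb X_N}G_N(x)=1.$$

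*Proof.* The measure $\varrho$ is supported in $\epsilon\ge1/\xi$. Hence the sums $S(t):=\sum_{\mathbf x}G(t,\mathbf x)$ satisfy $S(t+s)\le e^{-s/\xi}S(t)$ for $s,t\ge0$. By lattice symmetry, $\sum_{|\mathbf x|>AN}G(x)\le6e^{-A/K}\chi$ for every integer $A\geq1$.

Apply (7) on $V_{2A}$, and use translation invariance together with $\chi_N\le\chi$. For large $N$ we obtain
$$0\le1-\frac1\chi\sum_{x\in\mathbb X_N}G_N(x)\le\frac{C_{2A}}{(\log\log N)^c}+6e^{-A/K}.$$
Let first $N\to\infty$ and then $A\to\infty$. ∎
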